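\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathfrak p}
\newcommand{\ia}{\mathfrak a}
\newcommand{\oo}{\mathcal O}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\disc}{\mathrm{d}}
\newcommand{\norm}{\mathrm{N}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\rt}{\mathrm{R}_t}
\newcommand{\cl}{\mathrm{Cl}}
\newcommand{\ind}{\mathrm{ind}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{coroll}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defn}[teo]{Definition}

\title{Steinitz classes of tame abelian extensions:\\
a short proof of Cobbe's reduction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
For a number field $k$ and a finite group $G$, let $\rt(k,G)$ be the set of Steinitz classes of the tame $G$-extensions of $k$. When $G$ is abelian, a theorem of Cobbe expresses this set in terms of cyclotomic norm groups and of the corresponding set for one cyclic $2$-group.

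We give a short proof, which covers all finite abelian groups at once. It rests on a single way of twisting an idele class character, whose effect on the Steinitz class can be computed exactly whatever the order of $G$.

\section*{Introduction}
In an extension $K/k$ of number fields of degree $n$, the ring $\oo_K$ is a projective $\oo_k$-module of rank $n$. Its top exterior power defines an element $\st(K/k)$ of the class group $\cl(k)$, the \emph{Steinitz class}. Given a finite group $G$, one would like to know the set of \emph{realizable classes}
\[\rt(k,G)=\{\st(K/k):\ K/k\text{ tame and Galois},\ \gal(K/k)\cong G\}.\]

For abelian $G$ this set is a group, by McCulloh \cite{McCulloh}. Endo \cite{Endo} determined it in the case of odd order, and Cobbe \cite[Theorems 3.11 and 3.13]{Cobbe} reduced the case of even order to that of cyclic $2$-groups, by an explicit formula. The later papers \cite{CaputoCobbe} and \cite{McCullohNotes} give upper bounds for arbitrary $G$, but these are not always attained for abelian groups of even order. We know of no other proof of Cobbe's formula.

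The argument of \cite{Cobbe} uses the constructions of \cite{CobbeOdd}, which for a nontrivial cyclic $2$-Sylow subgroup control only the square of the Steinitz class. It also needs two results of Endo's thesis: his multiplication lemma, and the realizability of the norms from $k(\zeta_{2^a})$ for the cyclic group of order $2^a$. Cyclic and noncyclic $2$-Sylow subgroups are then treated separately.

Here all these existence results are replaced by Proposition \ref{twist}, which is proved directly and gives the Steinitz class itself. The formula (Theorem \ref{main}) follows from it and from a computation at one prime ideal. Endo's formula for odd order is obtained along the way. We assume only classical algebraic number theory. In particular we use no result of the papers just mentioned, not even that $\rt(k,G)$ is a group.

Numbered references are to the arXiv versions. The statement of \cite[Theorem 3.11]{Cobbe} has a misprint in one index. We prove the formula to which the lemmas of that paper lead, and we show in a final example that the correction is necessary.

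\section*{Acknowledgements}
Several ideas below are borrowed. From Cobbe come the choice of ramified primes by the pigeonhole principle, with inertia generators of sum zero \cite[Lemmas 2.10 and 2.11]{CobbeOdd}, the use of pairs and triples of such generators, and the comparison with a cyclic subextension \cite[Proposition 2.10 and Lemma 3.10]{Cobbe}. Products of characters, the proof of Lemma \ref{W}(b) and the greatest common divisor in Proposition \ref{stab} appear in \cite{CaputoCobbe}. The arithmetic of Lemma \ref{oneprime} is a variant of that in \cite[Lemma 1.4]{Cobbe} and \cite{McCullohNotes}. Describing abelian extensions by $S$-ideles is standard; see for instance \cite{Wright}.

Two points are added here. We work with Steinitz classes of characters which need not be surjective, and we apply the pigeonhole principle also to the local square classes of suitable generators. The first removes all disjointness conditions on fields, and the second removes the ambiguity in the square root of the discriminant.

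\section{Preliminary results}
We fix a number field $k$. Finite abelian Galois groups are written additively, $o(g)$ is the order of $g$, and $C(n)$ is cyclic of order $n$. The letter $l$ denotes a prime number, and $n(l)$ is the largest power of $l$ dividing $n$. The class of an ideal $\ia$ is $[\ia]$ and its absolute norm is $\norm\ia$. For subsets $X,Y$ of $\cl(k)$ we put $XY=\{xy:x\in X,\,y\in Y\}$ and $X^a=\{x^a:x\in X\}$.

\begin{teo}\label{artin}
Let $K/k$ be a tame Galois extension of degree $n$, with ramification indices $e_\p$. Its discriminant is $\disc(K/k)=\prod_\p\p^{n-n/e_\p}$. If $\alpha$ is the discriminant of a $k$-basis of $K$, then $\disc(K/k)/\alpha$ is the square of a fractional ideal in the class $\st(K/k)$.
\end{teo}

\begin{proof}
For the discriminant see \cite[Chapter III]{Lang}. The second assertion is due to Artin; see \cite[Theorem I.4]{Martinet}.
\end{proof}

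Let $I_k$ be the idele group and $U_\p$ the unit group of the completion $k_\p$. For a finite abelian group $G$, a \emph{$G$-character} is a continuous homomorphism $\varphi:I_k/k^*\to G$. We call it \emph{tame} if on each $U_\p$ it factors through $(\oo_k/\p)^*$.

\begin{teo}\label{cft}
\begin{enumerate}
\item[(a)] The reciprocity map identifies $G$-characters with continuous homomorphisms $\gal(\bar k/k)\to G$. The extension cut out by $\varphi$ has inertia group $\varphi(U_\p)$ at $\p$, and it is tame if and only if $\varphi$ is.
\item[(b)] Let $\chi_\alpha$ be the $\Z/2\Z$-character which cuts out $k(\sqrt\alpha)$. Then $\alpha\mapsto\chi_\alpha$ is an isomorphism from $k^*/k^{*2}$ to the group of $\Z/2\Z$-characters. If $\alpha$ is a square in $k_v$, then $\chi_\alpha$ vanishes on $k_v^*$. For $\p\nmid2$, it vanishes on $U_\p$ if and only if $v_\p(\alpha)$ is even.
\item[(c)] Let $S$ be a finite set of places, containing the infinite ones and a set of primes generating $\cl(k)$. Put $k_S^*=\prod_{v\in S}k_v^*$ and let $\oo_S^*$ be the group of $S$-units. Then $\oo_S^*$ is finitely generated, $k_S^*/k_S^{*2}$ is finite, and
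\[I_k/k^*=\Big(k_S^*\times\prod_{\p\notin S}U_\p\Big)\Big/\oo_S^*.\]
\end{enumerate}
\end{teo}

\begin{proof}
These are standard facts of class field theory and Kummer theory, together with the unit theorem; see \cite[Chapters I, II and IV--VI]{Neukirch}.
\end{proof}

\begin{defn}
For $e\geq1$, let $W(k,e)$ be the image of the norm map $\cl(k(\zeta_e))\to\cl(k)$.
\end{defn}

\begin{lemma}\label{W}
\begin{enumerate}
\item[(a)] If $\norm\p\equiv1\pmod e$, then $[\p]\in W(k,e)$. Every class in $W(k,e)$ contains infinitely many such primes $\p$.
\item[(b)] If $d\mid e$, then $W(k,e)\subseteq W(k,d)$. If moreover $d>1$ and $e$ is a prime power, then $W(k,d)^{e/d}\subseteq W(k,e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a prime splits completely in $k(\zeta_e)$, so it is a norm. Conversely, by Chebotarev's theorem each ideal class of $k(\zeta_e)$ contains infinitely many primes of absolute degree $1$ not dividing $e$. Their norms are primes of $k$ whose residue fields contain a root of unity of order $e$.

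(b) The first inclusion is the transitivity of the norm. For the second, $[k(\zeta_e):k(\zeta_d)]$ divides $e/d$, so the $(e/d)$-th power of any ideal of $k(\zeta_d)$ is a norm from $k(\zeta_e)$.
\end{proof}

\section{A general construction}
Let $G$ be an abelian group of order $n$. For $g\in G$ put
\[\ind(g)=n-\frac n{o(g)}.\]
Translation by $g$ permutes $G$ in $n/o(g)$ cycles, so its parity is that of $\ind(g)$. Hence $\varepsilon_G(g)=\ind(g)\bmod2$ defines a homomorphism $G\to\Z/2\Z$.

Let $\varphi$ be a tame $G$-character, surjective or not. Each $\varphi(U_\p)$ is cyclic, and its order $e_\p$, the \emph{ramification index}, divides $\norm\p-1$. Thus
\begin{equation}\label{ram}
[\p]\in W(k,e_\p).
\end{equation}
Put $\disc(\varphi)=\prod_\p\p^{n-n/e_\p}$ and choose $\alpha\in k^*$ with $\varepsilon_G\circ\varphi=\chi_\alpha$. Since $k(\sqrt\alpha)/k$ is tame, $v_\p(\alpha)$ is odd exactly when $\p$ ramifies in it. This happens when $\varepsilon_G$ is nonzero on a generator of $\varphi(U_\p)$, that is, when $n-n/e_\p$ is odd. So $\disc(\varphi)/\alpha$ is the square of a fractional ideal.

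\begin{defn}
The \emph{Steinitz class} of $\varphi$ is $\st(\varphi)=[(\disc(\varphi)/\alpha)^{1/2}]$.
\end{defn}

This does not depend on $\alpha$, which is unique up to squares. If $\varphi$ is surjective and cuts out $K$, then $\st(\varphi)=\st(K/k)$. Indeed, the discriminant of a basis $(b_j)$ of $K$ is the square of $\det(\sigma(b_j))_{\sigma,j}$, and $g\in G$ multiplies this determinant by $(-1)^{\varepsilon_G(g)}$. So we can take that discriminant for $\alpha$ and apply Theorem \ref{artin}.

The next proposition is the only construction we need.

\begin{prop}\label{twist}
Let $\varphi$ be a tame $G$-character, let $e\geq1$ and let $x\in W(k,e)$. Let $g_1,\dots,g_s\in G$ have orders dividing $e$ and sum $0$. Then $t=\frac12\sum_i\ind(g_i)$ is an integer, and there is a tame $G$-character $\varphi'$, whose image contains all the $g_i$, such that
\[\st(\varphi')=\st(\varphi)\,x^t.\]
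\end{prop}

\begin{proof}
Applying $\varepsilon_G$ to $\sum g_i=0$ shows that $t$ is an integer. Fix an integral ideal $\ia$ in $x$. Choose $S$ as in Theorem \ref{cft}(c), containing the primes which divide $2\ia$ and those at which $\varphi$ ramifies.

By Lemma \ref{W}(a), $x$ contains infinitely many primes $\p\notin S$ with $\norm\p\equiv1\pmod e$. For each of them choose a surjective homomorphism $\lambda_\p:U_\p\to(\oo_k/\p)^*\to\Z/e\Z$ and a generator $\pi_\p$ of $\p\ia^{-1}$. The pair
\[\big(\lambda_\p|_{\oo_S^*},\ \pi_\p k_S^{*2}\big)\in\mathrm{Hom}(\oo_S^*,\Z/e\Z)\times k_S^*/k_S^{*2}\]
lies in a finite set, so there are distinct primes $\p_1,\dots,\p_s$ giving the same pair. On $k_S^*\times\prod_{\p\notin S}U_\p$ define
\[\psi(a)=\sum_{i=1}^s\lambda_{\p_i}(a_{\p_i})\,g_i.\]
The $\lambda_{\p_i}$ agree on $\oo_S^*$ and $\sum g_i=0$, so $\psi$ vanishes on $\oo_S^*$ and is a tame $G$-character. Put $\varphi'=\varphi+\psi$. It maps $U_{\p_i}$ onto $\langle g_i\rangle$ and agrees with $\varphi$ on every other $U_\p$. Therefore
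\[\disc(\varphi')=\disc(\varphi)\prod_i\p_i^{\ind(g_i)}=\disc(\varphi)\,\beta\,\ia^{2t},
\qquad\text{where }\beta=\prod_i\pi_{\p_i}^{\ind(g_i)}.\]

We claim that $\varepsilon_G\circ\psi=\chi_\beta$. The $\pi_{\p_i}$ have the same class in $k_S^*/k_S^{*2}$ and their exponents add up to $2t$, so $\beta$ is a square in $k_S^*$. Thus both characters vanish on $k_S^*$. For $\p\notin S$, each of them is nonzero on $U_\p$ exactly when $\p=\p_i$ with $\ind(g_i)$ odd. As $\p\nmid2$, the group $U_\p$ has only one character of order $2$, and the claim follows.

Hence, if $\varepsilon_G\circ\varphi=\chi_\alpha$, then $\varepsilon_G\circ\varphi'=\chi_{\alpha\beta}$. We finish by taking square roots in
\[\frac{\disc(\varphi')}{\alpha\beta}=\frac{\disc(\varphi)}{\alpha}\,\ia^{2t}.\qedhere\]
\end{proof}

\begin{coroll}\label{all}
$\rt(k,G)$ is the set of Steinitz classes of all tame $G$-characters.
\end{coroll}

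\begin{proof}
Take $x=1$ and $e=n$, and let the $g_i$ be generators of $G$ followed by their negatives. Then $\varphi'$ is surjective and $\st(\varphi')=\st(\varphi)$.
\end{proof}

Now consider
\[T(G)=\{y\in\cl(k):\ y\,\rt(k,G)\subseteq\rt(k,G)\}.\]
It contains $1$ and is closed under products, so it is a subgroup of the finite group $\cl(k)$. By the corollary it contains every class $x^t$ of Proposition \ref{twist}.

\begin{prop}\label{stab}
Let $q>1$ be a power of $l$, and suppose that $G$ has an element of order $q$.
\begin{enumerate}
\item[(a)] We have $W(k,q)^{(l-1)\frac nq}\subseteq T(G)$.
\item[(b)] If $l$ is odd or $G$ contains $C(q)\times C(q)$, then $W(k,q)^{\frac{l-1}2\frac nq}\subseteq T(G)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $x\in W(k,q)$ and let $e$ be either $q$ or $l$, so that $x\in W(k,e)$. A pair $g,-g$ of elements of order $e$ gives $x^{n-n/e}\in T(G)$.

In case (b) there is also a triple $g,h,-g-h$ of elements of order $e$: take $h=g$ if $l$ is odd, and a basis $g,h$ of $C(e)\times C(e)$ otherwise. It gives $x^{3(n-n/e)/2}\in T(G)$, and so $x^{(n-n/e)/2}\in T(G)$.

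Both assertions follow, because $\frac{q-1}{l-1}$ and $\frac ql$ are coprime and hence
\[\gcd\Big(n-\frac nq,\ n-\frac nl\Big)=(l-1)\frac nq.\qedhere\]
\end{proof}

\section{Abelian extensions of arbitrary degree}
Write $G=C(n_1)\times\dots\times C(n_r)$ with $n_{i+1}\mid n_i$, and put $n_2=1$ if $r=1$. With $N=n_1(2)$ we have $G=C\times B$, where $C=C(N)$ and the exponent $m$ of $B$ satisfies
\[m(2)=n_2(2),\qquad m(l)=n_1(l)\quad\text{for odd }l.\]
We set
\[A=\prod_{l\mid m}W(k,m(l))^{\frac{l-1}2\frac n{m(l)}},\qquad
V=\begin{cases}W(k,N)&\text{if }N>1,\\ \{1\}&\text{if }N=1.\end{cases}\]
Since $m(2)\mid N$, the group $G$ contains $C(m(2))\times C(m(2))$. So the exponents in $A$ are integers, and Proposition \ref{stab}, part (b) for $G$ and part (a) for $C$, gives
\begin{equation}\label{AV}
A\subseteq T(G),\qquad V\subseteq T(C).
\end{equation}

In the next two lemmas $\varphi$ is a tame $G$-character and $\varphi_C$ is the $C$-character obtained from it by projection. Their ramification indices are $e_\p$ and $f_\p$ respectively.

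\begin{lemma}\label{compare}
The integers $\frac n{f_\p}-\frac n{e_\p}$ are even, and
\[\st(\varphi)=\st(\varphi_C)^{\frac nN}\prod_\p[\p]^{\frac12\left(\frac n{f_\p}-\frac n{e_\p}\right)}.\]
\end{lemma}

\begin{proof}
Translation by $c\in C$ on $G$ consists of $n/N$ copies of the same translation on $C$. Translation by $b\in B$ consists of $N$ copies of a translation on $B$; it is even, since either $N$ is even or $B$ has odd order. Hence $\varepsilon_G(c,b)=\frac nN\varepsilon_C(c)$. If $\varepsilon_C\circ\varphi_C=\chi_\alpha$, we get $\varepsilon_G\circ\varphi=\chi_{\alpha^{n/N}}$, and the lemma follows from
\[\frac{\disc(\varphi)}{\alpha^{n/N}}=\Big(\frac{\disc(\varphi_C)}\alpha\Big)^{\frac nN}\prod_\p\p^{\frac n{f_\p}-\frac n{e_\p}}.\qedhere\]
\end{proof}

\begin{lemma}\label{oneprime}
For every $\p$, the class $[\p]^{\frac12\left(\frac n{f_\p}-\frac n{e_\p}\right)}$ lies in the group $H=V^{\frac nN}A$.
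\end{lemma}

\begin{proof}
Write $x=[\p]$, $e=e_\p$ and $f=f_\p$. Put $\delta=2$ if $e/f$ is even, and $\delta=1$ otherwise. If $(c,b)$ generates $\varphi(U_\p)$, then $f=o(c)$ and $e=\mathrm{lcm}(f,o(b))$. So $e(l)\mid m(l)$ for odd $l$ and $e(2)\mid N$, and for $\delta=2$ we even have $e(2)\mid m(2)$. In particular $\delta e\mid n$. By (\ref{ram}) and Lemma \ref{W}(b),
\[x^{\frac{l-1}2\frac n{e(l)}}\in H\quad\text{for odd }l\mid e,\qquad\qquad
x^{\frac n{\delta e(2)}}\in H\quad\text{if }2\mid e.\]
Here the first class lies in the factor of $A$ indexed by $l$. The second lies in $V^{n/N}$ if $\delta=1$, and in the factor of $A$ indexed by $2$ if $\delta=2$.

Let $z=x^{n/(\delta e)}$ and let $u$ be the order of $z$ modulo $H$. The two relations say that
\[u\ \Big|\ \delta\,\frac{l-1}2\,\frac e{e(l)}\quad\text{for odd }l\mid e,\qquad\qquad
u\ \Big|\ \frac e{e(2)}\quad\text{if }2\mid e.\]
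Thus no prime factor of $e$ divides $u$. The class in the statement is $z^{\delta(e/f-1)/2}$, where the exponent is an integer.

If $e$ is even, then $u$ divides $e$, so $u=1$ and we are done. If $e$ is odd, then $f=\delta=1$ and $u$ divides $(l-1)/2$ for each $l\mid e$. All prime factors of $e$ are then congruent to $1$ modulo $2u$. Hence so is $e$, and $z^{(e-1)/2}\in H$.
\end{proof}

\begin{teo}[Cobbe; Endo for odd $n$]\label{main}
For every number field $k$ and every abelian group $G=C(n_1)\times\dots\times C(n_r)$ of order $n$, where $n_{i+1}\mid n_i$, we have
\[\rt(k,G)=\rt(k,C(n_1(2)))^{\frac n{n_1(2)}}\cdot W(k,n_2(2))^{\frac n{2n_2(2)}}\cdot
\prod_{\substack{l\mid n\\ l\neq2}}W(k,n_1(l))^{\frac{l-1}2\frac n{n_1(l)}},\]
the middle factor being omitted when $n_2(2)=1$.
\end{teo}

\begin{proof}
The right-hand side is $\rt(k,C)^{n/N}A$. We use Corollary \ref{all} in both directions.
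\begin{enumerate}
\item[$\subseteq$] By Lemmas \ref{compare} and \ref{oneprime}, $\rt(k,G)\subseteq(\rt(k,C)V)^{n/N}A$. By (\ref{AV}), $\rt(k,C)V\subseteq\rt(k,C)$.
\item[$\supseteq$] A tame $C$-character, viewed as a $G$-character, has $e_\p=f_\p$ for all $\p$. So Lemma \ref{compare} gives $\rt(k,C)^{n/N}\subseteq\rt(k,G)$. By (\ref{AV}), $\rt(k,G)A\subseteq\rt(k,G)$.\qedhere
\end{enumerate}
\end{proof}

For even $n$, the cases $n_2(2)\neq1$ and $n_2(2)=1$ are Theorems 3.11 and 3.13 of \cite{Cobbe}. For odd $n$ the first factor is trivial and we have Endo's formula. We also recover Corollary 3.14 of \cite{Cobbe} and the formula of its Proposition 3.6.

\begin{coroll}
If $G_l$ denotes the $l$-Sylow subgroup of $G$, then
\[\rt(k,G)=\prod_{l\mid n}\rt(k,G_l)^{\frac n{n(l)}}.\]
If $n_1(2)=n_2(2)>1$, then $\rt(k,G)=\prod_{l\mid n}W(k,n_1(l))^{\frac{l-1}2\frac n{n_1(l)}}$.
\end{coroll}

\begin{proof}
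For the first formula, apply the theorem to $G$ and to each $G_l$. For the second, note that a tame $C$-character $\varphi_C$ satisfies
\[\st(\varphi_C)^2=\prod_\p[\p]^{(f_\p-1)N/f_\p}\in W(k,N),\]
by (\ref{ram}) and Lemma \ref{W}(b). Hence $\rt(k,C)^{n/N}\subseteq W(k,N)^{n/(2N)}\subseteq A$, and so $\rt(k,G)=A$.
\end{proof}

\noindent\textbf{Remark.} In the statement of \cite[Theorem 3.11]{Cobbe} the middle factor is printed as $W(k,n_1(2))^{n/(2n_2(2))}$. Lemmas 3.5 and 3.10 of that paper, from which the theorem is deduced, both have $W(k,n_2(2))$, as above. The following example, which plays no part in our proof, shows that the printed index cannot be kept.

\medskip

\noindent\textbf{Example.} Let $F=\Q(\zeta_{32},\zeta_{17})$, and let $k$ be the fixed field of the automorphism $\sigma:\zeta_{32}\mapsto\zeta_{32}^5,\ \zeta_{17}\mapsto\zeta_{17}^2$, which has order $8$. Then $\sqrt{-1}\in k$, and $\langle\sigma\rangle$ meets the inertia groups at $2$ and $17$ trivially, so $F/k$ is everywhere unramified. Its Artin map gives a homomorphism $\nu:\cl(k)\to(\Z/32\Z)^*$, with cyclic image of order $8$, such that $\nu([\p])=\norm\p$ for $\p\nmid2$. It is trivial on $W(k,32)$, and hence on $W(k,8)^4$.

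Let $\varphi$ be a tame $C(8)$-character, and write $\norm\p=1+e_\p a_\p$ at each ramified prime. The image of $-1\in U_\p$ is nonzero exactly when $a_\p$ is odd. As $\varphi$ kills the principal idele $-1$ and $k$ has no real place, $\sum a_\p$ is even. For each of $e_\p=2,4,8$ we have
\[\norm\p^{\,8-8/e_\p}\equiv1+8a_\p\pmod{16},\]
where for $e_\p=2$ we use $\norm\p\equiv1\pmod4$. Therefore $\nu(\st(\varphi))^2\equiv1\pmod{16}$, and $\nu(\st(\varphi))^4=1$.

For $G=C(8)\times C(4)$ the printed formula would thus give
\[\rt(k,G)=\rt(k,C(8))^4\,W(k,8)^4\subseteq\ker\nu.\]
But by Theorem \ref{main}, $\rt(k,G)$ contains $W(k,4)^4=\cl(k)^4$, on which $\nu$ is not trivial.

\end{document}
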